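\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbf{R}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\intr}{int}

\begin{document}

\title[Contact, curvature, and Loeper's maximum principle]
{Contact, curvature, and a second derivative test for Loeper's maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c$ be a non-degenerate transportation cost on a domain in the product of
two manifolds. Kim \& McCann showed that the weak curvature condition of Ma,
Trudinger \& Wang implies Loeper's maximum principle, and hence the convexity
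of $c$-contact sets. We give a short proof of both statements in their full
generality. If the principle fails, the sliding mountain can be touched from
above by a smooth function which does not slide. At the point of contact,
non-degeneracy makes one second derivative negative, while curvature makes it
non-negative. No level set evolution, differential inequality, or
local-to-global argument is needed. For Riemannian distance squared, the point
of contact automatically avoids the cut locus.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ and $\bar M$ be $n$-dimensional manifolds, and let $c(x,\bar x)$ be
the cost of moving a unit of mass from $x\in M$ to $\bar x\in\bar M$. An
optimal plan for moving one distribution onto another is described by a
potential $u$ on $M$. The mass at $x$ may travel only to those $\bar x$ for
which $u+c(\cdot,\bar x)$ is minimized at $x$; these points form the
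\emph{$c$-contact set} of $u$ at $x$. Loeper \cite{L} discovered that
continuity of optimal maps hinges on the connectedness of such sets. He showed
it to be equivalent to the condition {\bf (A3w)} of Ma, Trudinger \& Wang
\cite{MTW,TW1}, by way of the maximum principle
\begin{equation}\label{DASM}
f(t,y)\le\max\{f(0,y),f(1,y)\},\qquad 0\le t\le 1,
\end{equation}
for the function
\begin{equation}\label{f}
f(t,y):=c(x,\bar x(t))-c(y,\bar x(t)).
\end{equation}
Here $x$ is fixed and $\bar x(t)$ is a curve along which $D_xc(x,\bar x(t))$
is affine in $t$. Loeper's proof of \eqref{DASM} used the regularity theory
of \cite{TW1}; see also \cite{TW2}. Kim \& McCann
\cite[Theorems 3.1 and 4.10]{KM} recognized {\bf (A3w)} as a sign condition
on the curvature of a pseudo-Riemannian metric, and gave a direct proof on
manifolds under much weaker hypotheses.

Their proof starts from the implication
\begin{equation}\label{critical}
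f_t=0\quad\Longrightarrow\quad f_{tt}\ge0,
\end{equation}
where subscripts denote derivatives \cite[Proposition 4.6]{KM}. If the
inequality were strict, \eqref{DASM} would follow at once. As it stands it
does not exclude a degenerate maximum like that of $-t^4$, and this is the
difficulty of the weak case. Kim \& McCann overcome it by following the motion
of the hypersurfaces $\{f_t(t,\cdot)=0\}$ with a level set method. The simplest
earlier proof known to us is Villani's variant \cite[Theorem 12.36]{V}, which
strengthens \eqref{critical} to a differential inequality
$f_{tt}\ge-C|f_t|$ and then applies a comparison argument in $t$. Loeper \&
Trudinger \cite{LT1,LT2} take another route, valid for $C^2$ costs on
Euclidean domains: they prove that sections are locally convex, prove that
they are connected, and pass to the dual statement.

The purpose of this note is to show that the weak case needs none of these
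devices. We maximize in $t$ and $y$ \emph{together}, after subtracting a
barrier $\varphi(y)$ which confines $y$ to a small ball. At the maximum,
\begin{equation}\label{hessian}
\begin{pmatrix} f_{tt}& D_yf_t\\ (D_yf_t)^{\top} & D_y^2(f-\varphi)\end{pmatrix}\le0 .
\end{equation}
Non-degeneracy of the cost gives $D_yf_t\ne0$, and this forces $f_{tt}<0$.
Thus the strict inequality missing from \eqref{critical} is supplied by the
second derivative test.

The framework, the theorems, and the convexity argument behind
\eqref{critical} are due to Kim \& McCann, who also use $D_yf_t\neq0$, to make
their level sets smooth. We prove everything we need from the definitions.
Touching from above is a standard device in the theory of viscosity solutions
\cite{CIL}, where it has been applied to quasiconvexity \cite{BGJ}. That a
non-vanishing derivative can make a semidefinite second order condition
sufficient for quasiconvexity is familiar from the work of Crouzeix \cite{C}.
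Our contribution is the use of \eqref{hessian}, which we have not found in
earlier proofs of \eqref{DASM}.

Section \ref{S:framework} fixes the definitions. Section \ref{S:main} states
the theorem on contact sets and reduces it to the maximum principle, which is
proved in Section \ref{S:proofs}. Section \ref{S:perspective} compares the
argument with its predecessors. An appendix, not needed for the main results,
carries the same proof across the cut locus of a Riemannian manifold.

\section{Pseudo-Riemannian framework}\label{S:framework}

We adopt the setting of \cite{KM}. The smooth manifolds $M$ and $\bar M$ are
embedded in metrizable spaces, in which their closures are $\cl M$ and
$\cl\bar M$. The cost $c:\cl(M\times\bar M)\longrightarrow\R\cup\{+\infty\}$
is real-valued and $C^4$ on an open set $N\subset M\times\bar M$, whose slices
are
\[
N(\bar x):=\{x\mid(x,\bar x)\in N\},\qquad
\bar N(x):=\{\bar x\mid(x,\bar x)\in N\}.
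\]
Unbarred and barred indices refer to coordinates on $M$ and $\bar M$
respectively, and repeated indices are summed.

The cost is \emph{non-degenerate} if the matrix $(c_{i\bar j})$ of mixed second
derivatives is invertible throughout $N$. In this case
\begin{equation}\label{metric}
h(p\oplus\bar p,\,q\oplus\bar q):=-\tfrac12\,c_{i\bar j}\,
(p^i\bar q^{\bar j}+q^i\bar p^{\bar j})
\end{equation}
is a $C^2$ pseudo-Riemannian metric on $N$. Let $\nabla$ be its Levi-Civita
connection, let $R(P,Q)=\nabla_P\nabla_Q-\nabla_Q\nabla_P-\nabla_{[P,Q]}$, and let
\[
\sec P\wedge Q:=h(R(P,Q)Q,P)
\]
be the unnormalized sectional curvature. By a \emph{geodesic} we mean a
solution of the geodesic equation of $(N,h)$. Geodesics are $C^3$, and the
velocity of a non-constant geodesic never vanishes.

\begin{definition}{\bf (Weak regularity)}
A non-degenerate cost $c\in C^4(N)$ is \emph{weakly regular} if, at each point
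of $N$,

\smallskip\noindent
{\bf (A3w)}\quad $\sec\,(p\oplus0)\wedge(0\oplus\bar p)\ge0$ \ whenever \
$h(p\oplus0,\,0\oplus\bar p)=0$.
\end{definition}

\noindent
By \eqref{metric}, the constraint says that $p\oplus\bar p$ is a null vector.

\begin{definition}{\bf (Illumination and convexity)}
For $(x,\bar x)\in N$, the \emph{illuminated set} $V(x,\bar x)$ consists of
those $y\in N(\bar x)$ for which some geodesic in $N(\bar x)\times\{\bar x\}$
joins $(x,\bar x)$ to $(y,\bar x)$. The domain $N$ is \emph{horizontally convex}
if $V(x,\bar x)=N(\bar x)$ for all $(x,\bar x)\in N$. A set
$\bar\Omega\subset\cl\bar N(x)$ \emph{appears convex from $x$} if any two
distinct points in it are the ends of a continuous curve
$t\in[0,1]\longrightarrow\bar x(t)\in\bar\Omega$ such that $(x,\bar x(t))$ is a
geodesic in $N$ for $0<t<1$.
\end{definition}

\begin{definition}{\bf (Contact sets)}
Let $\Omega\subset\cl M$ and $u:\Omega\longrightarrow\R\cup\{+\infty\}$, with
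$u(x)<+\infty$. The \emph{$c$-contact set} $\partial^c_\Omega u(x)$ consists of
those $\bar x\in\cl\bar M$ for which $c(x,\bar x)<+\infty$ and
\[
u(y)+c(y,\bar x)\ge u(x)+c(x,\bar x)\qquad\text{for all }y\in\Omega .
\]
\end{definition}

\section{Main result}\label{S:main}

The following is Theorem 3.1 of \cite{KM}. The cost need not be twisted or
bounded, $N$ need not be a product, and the curvature inequality need not be
strict.

\begin{theorem}\label{T:contact}{\bf (Contact sets appear convex)}
Let $c\in C^4(N)$ be weakly regular on a horizontally convex domain
$N\subset M\times\bar M$, and let $c:\cl N\longrightarrow\R\cup\{+\infty\}$ be
continuous. Fix $\Omega\subset\cl M$, $x\in M$, and a set
$\bar\Omega\subset\cl\bar N(x)$ which appears convex from $x$. Assume
\begin{equation}\label{density}
\Omega\subset\cl\bigcap_{0\le t\le1}N(\bar x(t))
\end{equation}
for every geodesic
$t\in[0,1]\longrightarrow(x,\bar x(t))\in N\cap(\{x\}\times\bar\Omega)$.
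Then for every $u:\Omega\longrightarrow\R\cup\{+\infty\}$ which is finite at
$x$, the set $\bar\Omega\cap\partial^c_\Omega u(x)$ appears convex from $x$. In
particular it is connected.
\end{theorem}

The density hypothesis \eqref{density} is imposed only on geodesics whose
endpoints lie in $N$, although the conclusion covers contact points on the
boundary as well.

In the language of \cite{KM}, the function $f(t,\cdot)$ of \eqref{f} is a
\emph{mountain}, which slides as $t$ varies, and $\max\{f(0,\cdot),f(1,\cdot)\}$
is a \emph{double mountain}. Provided $c(x,\bar x(t))$ is finite,
\begin{equation}\label{support}
\bar x(t)\in\partial^c_\Omega u(x)\quad\Longleftrightarrow\quad
u\ge u(x)+f(t,\cdot)\ \text{ on }\Omega .
\end{equation}
So it suffices to keep the sliding mountain below the double mountain.
Theorem~\ref{T:DASM} does this where the cost is smooth, and the rest is a
passage to the limit.

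\begin{proof}[Proof of Theorem \ref{T:contact}]
Join two distinct points $\bar x(0)$ and $\bar x(1)$ of
$\bar\Omega\cap\partial^c_\Omega u(x)$ by a geodesic $(x,\bar x(t))$ in
$\{x\}\times\bar\Omega$. The cost is finite along this curve, endpoints
included. Hence $f$ is continuous, with values in $\R\cup\{-\infty\}$, on the
closed set
\[
K:=\{(t,y)\in[0,1]\times\cl M\mid(y,\bar x(t))\in\cl N\}.
\]
Fix $0<a<t<b<1$ and put $Y:=\bigcap_{a\le\tau\le b}N(\bar x(\tau))$. Since $N$
is open and horizontally convex, the set $\Lambda$ in Theorem \ref{T:DASM} is
open and contains $[a,b]\times Y$. That theorem gives
\[
f(t,y)\le\max\{f(a,y),f(b,y)\}
\]
for $y\in Y$. As $[a,b]\times\cl Y\subset K$, the inequality extends to
$\cl Y$, which contains $\Omega$ by \eqref{density}. Since $a$ and $b$ are
arbitrary and $K$ is closed, we also have $[0,1]\times\Omega\subset K$. Letting
$a\to0$ and $b\to1$ yields \eqref{DASM} for all $y\in\Omega$. By
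\eqref{support}, $\bar x(t)\in\partial^c_\Omega u(x)$.
\end{proof}

\section{Proof of the maximum principle}\label{S:proofs}

The first lemma translates geodesics and curvature into derivatives of the
cost. It does the work of \cite[Lemmas 4.1, 4.4 and 4.5]{KM}, without computing
the components of the curvature tensor.

\begin{lemma}\label{L:derivatives}{\bf (The cost along a pair of curves)}
Let $c\in C^4(N)$ be non-degenerate, and let $x(s)$ and $\bar x(t)$ be $C^3$
curves. Wherever $(x(s),\bar x(t))\in N$, set
\[
k(s,t):=-c(x(s),\bar x(t)),\qquad S:=\dot x(s)\oplus0,\qquad
T:=0\oplus\dot{\bar x}(t).
\]
Then
\begin{gather}
k_{st}=2h(S,T),\qquad k_{sst}=2h(\nabla_sS,T),\qquad k_{stt}=2h(S,\nabla_tT),
\label{third}\\
k_{sstt}=2h(\nabla_sS,\nabla_tT)+2\sec S\wedge T. \label{fourth}
\end{gather}
\end{lemma}

\begin{proof}
The Christoffel symbols with one lower index of each kind vanish, since
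\[
2h(\nabla_{\partial_i}\partial_{\bar j},\partial_l)
=\partial_ih_{\bar jl}+\partial_{\bar j}h_{il}-\partial_lh_{i\bar j}
=-\tfrac12c_{il\bar j}+0+\tfrac12c_{il\bar j}=0,
\]
and likewise with $\bar l$ in place of $l$. Hence $\nabla_sT=0=\nabla_tS$. The
first identity in \eqref{third} is the definition of $h$, and differentiating
it in $s$ and in $t$ gives the other two. Differentiating the third in $s$
gives \eqref{fourth}, because
$\nabla_s\nabla_tT=\nabla_t\nabla_sT+R(S,T)T=R(S,T)T$.
\end{proof}

\begin{proposition}\label{P:contact}{\bf (No contact from above)}
Let $c\in C^4(N)$ be weakly regular, let
$t\in\mathopen]0,1\mathclose[\longrightarrow(x,\bar x(t))\in N$ be a
non-constant geodesic, and define $f$ by \eqref{f}. If
$y_0\in V(x,\bar x(t_0))$ and $\varphi$ is $C^2$ near $y_0$, then
$f(t,y)-\varphi(y)$ does not have a local maximum at $(t_0,y_0)$.
\end{proposition}

\begin{proof}
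Suppose it does. Then $f_t=0$ and \eqref{hessian} holds at $(t_0,y_0)$. The
covector $D_yf_t$ has components $-c_{i\bar j}\,\dot{\bar x}^{\bar j}$, so it
is non-zero by non-degeneracy. In a semidefinite matrix, a row whose diagonal
entry vanishes is zero. Therefore
\begin{equation}\label{negative}
f_{tt}(t_0,y_0)<0 .
\end{equation}

Take a geodesic $s\in[0,1]\longrightarrow(x(s),\bar x(t_0))\in N$ with $x(0)=x$
and $x(1)=y_0$. Since $N$ is open, Lemma \ref{L:derivatives} applies for
$s\in[0,1]$ and $t$ near $t_0$, where $f(t,x(s))=k(s,t)-k(0,t)$. We have
$\nabla_sS=0$ when $t=t_0$, and $\nabla_tT=0$ when $s=0$. Put
\[
\alpha(s):=f_t(t_0,x(s)),\qquad\beta(s):=f_{tt}(t_0,x(s)).
\]
By \eqref{third}, $\alpha''=0$. Since $\alpha(0)=\alpha(1)=0$, it follows that
$2h(S,T)=\alpha'=0$ along $t=t_0$. Thus {\bf (A3w)} and \eqref{fourth} give
$\beta''=2\sec S\wedge T\ge0$. But $\beta(0)=0$, and $\beta'(0)=0$ by
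\eqref{third}. Hence $\beta(1)\ge0$, which contradicts \eqref{negative}.
\end{proof}

We can now prove Theorem 4.10 of \cite{KM}.

\begin{theorem}\label{T:DASM}{\bf (Loeper's maximum principle)}
Let $c\in C^4(N)$ be weakly regular, let
$t\in\mathopen]0,1\mathclose[\longrightarrow(x,\bar x(t))\in N$ be a geodesic,
define $f$ by \eqref{f}, and set
\[
\Lambda:=\{(t,y)\in\mathopen]0,1\mathclose[\times M\mid y\in V(x,\bar x(t))\}.
\]
If $[a,b]\times\{y\}\subset\intr\Lambda$, then
\begin{equation}\label{ab}
f(t,y)\le\max\{f(a,y),f(b,y)\}\qquad\text{for }a<t<b.
\end{equation}
If only $\mathopen]a,b\mathclose[\times\{y\}\subset\intr\Lambda$, the same holds
with the one-sided limits $f(a^+,y)$ and $f(b^-,y)$, which exist in
$[-\infty,+\infty]$.
\end{theorem}

\begin{proof}
Suppose \eqref{ab} fails at $(t^*,y^*)$; the geodesic is then non-constant. By
continuity, \eqref{ab} fails at $(t^*,y)$ for every $y$ in a closed coordinate
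ball $B=\{|y|\le1\}$ around $y^*$, which we take so small that
$[a,b]\times B\subset\Lambda$. The function
\[
f(t,y)+\log(1-|y|^2)
\]
tends to $-\infty$ as $|y|\to1$, uniformly in $t$. It therefore attains its
maximum over $[a,b]\times\intr B$ at some point $(t_0,y_0)$. Here
$t_0\ne a,b$, since $(t^*,y_0)$ gives a larger value than $(a,y_0)$ or
$(b,y_0)$. This contradicts Proposition \ref{P:contact}.

For the last assertion, choose $a_m\searrow a$ along which $f(\cdot,y)$ tends
to its lower limit at $a$. Applying \eqref{ab} on each interval
$[a_{m+1},a_m]$ shows that the upper limit is no larger. So $f(a^+,y)$ exists,
as does $f(b^-,y)$, and we may pass to the limit in \eqref{ab}.
\end{proof}

This completes the proof of Theorem \ref{T:contact} as well.

\section{Perspective and conclusions}\label{S:perspective}

The function $f(t,y)=-t^4+ty$ shows why the argument works. At $y=0$ it has a
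degenerate maximum in $t$, which \eqref{critical} cannot detect. Because
$f_{ty}\neq0$, the degeneracy does not persist: for $y\ne0$ the maximum has
$f_{tt}<0$. A barrier in $y$ selects such a non-degenerate maximum without our
having to locate it.

As a result, the curvature hypothesis is used along one geodesic
$(x(s),\bar x(t_0))$, and only on the null directions where it is assumed. The
level set proof in \cite{KM} applies it over a moving family of hypersurfaces,
and needs the implicit function theorem and a flow to describe that family.
The proof by differential inequality in \cite{V} must treat points where
$f_t\ne0$. There the relevant directions are not null, so one needs a lower
bound for the curvature in those directions, control of the resulting constant
as $t$ and the geodesic vary, and a comparison argument. The proof above
retains only the part these two have in common, namely \eqref{critical}, and
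replaces the remainder by the second derivative test. It contains no constants
to estimate, and it never asks whether the geodesic $x(s)$ is unique or how it
depends on $t$.

The earlier methods do yield information which we have not sought. The
differential inequality leads to the quantitative quasiconvexity of Guillen \&
Kitagawa \cite{GK}, and the method of Loeper \& Trudinger \cite{LT1,LT2}
applies to costs with only two derivatives.

\appendix

\section{Crossing the cut locus}

Let $(M=\bar M,g)$ be a smooth, compact, connected Riemannian manifold without
boundary, let $c=d^2/2$, and let $N$ be the complement of the cut locus. Write
$I(x)\subset T_xM$ for the open injectivity domain, so that
$\exp_x:I(x)\longrightarrow\bar N(x)$ is a diffeomorphism and
$-D_xc(x,\exp_xv)=g(v,\cdot)$ for $v\in I(x)$.

In this setting the hypothesis \eqref{density} can be dropped. The result is
due to Figalli, Rifford \& Villani \cite[Lemma 3.1]{FRV}, and a recent preprint
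\cite{O} shows that its convexity hypothesis follows from weak regularity. The
established way to handle the cut locus in this problem is to perturb a path
until it crosses only finitely often \cite{FV}. Our proof needs no such
perturbation. It uses only the following fact, due to Cordero-Erausquin, McCann
\& Schmuckenschl\"ager \cite[Proposition 2.5]{CMS}: if $y$ is in the cut locus
of $\bar x$ and $\psi=c(\cdot,\bar x)$, then
\begin{equation}\label{CMS}
\inf_{0<|v|<1}\frac{\psi(\exp_yv)+\psi(\exp_y(-v))-2\psi(y)}{|v|^2}=-\infty .
\end{equation}

\begin{theorem}{\bf (Maximum principle for distance squared \cite{FRV})}
Assume that $c=d^2/2$ is weakly regular on $N$ and that every injectivity
domain is convex. Let $v_0,v_1\in\cl I(x)$ and
$\bar x(t)=\exp_x((1-t)v_0+tv_1)$. Then \eqref{DASM} holds for every $y\in M$.
\end{theorem}

\begin{proof}
Replacing $v_i$ by $(1-\epsilon)v_i$ and using continuity, we may assume
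$v_0,v_1\in I(x)$. Then $D_xc(x,\bar x(t))$ is affine in $t$, so \eqref{third}
shows that $\nabla_tT$ is $h$-orthogonal to every $p\oplus0$. It is also
orthogonal to every $0\oplus\bar p$, because the components $h_{\bar i\bar j}$
vanish identically. Thus $(x,\bar x(t))$ is a geodesic. Since $c$ is symmetric,
the same reasoning with the factors exchanged shows that $N$ is horizontally
convex.

Suppose \eqref{DASM} fails. The maximization in the proof of Theorem
\ref{T:DASM} uses only the continuity of $f$. It yields a smooth $\varphi$ such
that $f-\varphi$ has a local maximum at some $(t_0,y_0)$ with $0<t_0<1$. Then
$c(\cdot,\bar x(t_0))+\varphi$ has a local minimum at $y_0$, so the second
difference quotients of $c(\cdot,\bar x(t_0))$ at $y_0$ are bounded below. By
\eqref{CMS}, $y_0\in N(\bar x(t_0))=V(x,\bar x(t_0))$. This contradicts
Proposition \ref{P:contact}.
\end{proof}

\end{document}
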